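\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[pdfstartview=FitH]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathsf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ai}{\mathsf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[GREM approximation with a continuum of levels]{The GREM approximation of TAP free energies with a continuum of levels: Parisi formula and Airy correction}
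\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J80, 60G70, 82B44}
\keywords{Mean field spin glasses, random energy models, Boltzmann-Gibbs and Parisi variational principles, finite size corrections}

\begin{abstract}
We solve the GREM approximation of the TAP free energies when the number of levels diverges with the volume $N$. The limiting free energy is given by a Boltzmann-Gibbs principle on path space and by a dual formula involving Parisi's differential equation. The nonlinearity of the Hamiltonian need not be concave, and its linear part may be unbounded. We also determine the next term in the logarithm of the partition function. It equals $-\A_*N^{1/3}$, where $\A_*$ is the first Airy zero, in absolute value, times an explicit integral of the Parisi minimizer. This holds when the spacing of the levels is $o(N^{-1/3})$, and that condition is sharp.
\end{abstract}

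\maketitle

\section{Introduction}

Derrida's Random Energy Model (REM) and its hierarchical extension, the GREM \cite{D,Dgrem}, are spin glasses in which replica symmetry breaking can be computed from first principles. Bolthausen and Kistler \cite{BK1,BK2} enlarged this class by letting the energy be a linear functional of the empirical measure of $N$ independent REM or GREM fields.

Nonlinear functionals arise from the Thouless-Anderson-Palmer (TAP) approach \cite{TAP} to the Sherrington-Kirkpatrick (SK) model \cite{sk}. At inverse temperature $\beta>0$ and external field $h$, a solution of the TAP equations has magnetizations $\tanh(h+\beta x_i)$, where $x_1,\dots,x_N$ are its local fields. As computed in \cite{REMTAP,SS}, its TAP free energy is
\begin{equation}\label{ham}
\mathcal H_N(\bx)=N\,\Phi\Big(\frac1N\sum_{i=1}^N\varphi(x_i)\Big)+\sum_{i=1}^N f(x_i),
\end{equation}
with
\begin{equation}\label{SK}
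\begin{gathered}
\Phi(q)=\frac{\beta^2}{4}(1-q^2),\qquad \varphi(x)=\tanh^2(h+\beta x),\\
f(x)=\log\cosh(h+\beta x)-\frac\beta2\,x\tanh(h+\beta x).
\end{gathered}
\end{equation}
Kistler, Schmidt and Sebastiani \cite{REMTAP} replaced the local fields of the different solutions by independent variables. Sebastiani and Schmidt \cite{SS} replaced them by GREM fields with a fixed number $n$ of levels. For strictly concave $\Phi$ and bounded $\varphi,f$ they proved a Parisi formula with $n+1$ parameters, in which the nonlinearity contributes the term $\Phi(q)-q\Phi'(q)$.

Parisi's theory of the SK model involves a continuum of levels, which a fixed $n$ cannot produce. Here we let $n$ grow with $N$. We prove a Parisi formula for the limit, for any $C^2$ function $\Phi$ and for a class of $f$ that contains the unbounded function in \eqref{SK}. Our main result goes beyond the leading order:
\begin{equation}\label{informal}
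\log Z_N=N\F-\ai\,N^{1/3}\int_0^1\frac{\Gamma'(t)^{1/3}\,m'(t)^{2/3}}{m(t)^{5/3}}\,dt+o(N^{1/3}).
\end{equation}
Here $\F$ is the Parisi value, $m$ is the minimizing order parameter, the tree has about $e^{N\Gamma(t)}$ branches at depth $t$, and $-\ai=-2.338\ldots$ is the largest zero of the Airy function. For \eqref{SK}, the correction is nonzero exactly when the GREM and REM approximations give different free energies.

Section \ref{sec:results} contains the definitions, the statements and a comparison with earlier work. The Parisi principle is proved in Section \ref{sec:parisi}, and the upper and lower bounds on $\log Z_N$ in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Definitions and results}\label{sec:results}

Fix $\Phi\in C^2(\R^d)$ and smooth functions $f:\R\to\R$, $\varphi:\R\to\R^d$ whose derivatives of each order $\geq1$ are bounded. We assume that $\varphi$ is bounded and write $D$ for the closed convex hull of its range. The functions \eqref{SK} satisfy these assumptions.

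Fix also $\Gamma\in C^2([0,1])$ with $\Gamma(0)=0$ and $\Gamma'>0$ on $[0,1]$. For each $N$ choose a depth $n=n_N$, \emph{mesh points} $0=t_0<\dots<t_n=1$, and integers $d_1,\dots,d_n\ge2$. With $M_k=d_1\cdots d_k$, we always assume
\begin{equation}\label{profile}
\max_{k\le n}|\log M_k-N\Gamma(t_k)|=o(N^{1/3}).
\end{equation}
In particular $n=O(N)$. We set $\delta_N=\max_k(t_k-t_{k-1})$. An example is $t_k=k/n$ and $M_k=2^{\lfloor N\Gamma(k/n)/\log2\rfloor}$, with $n\le N\min\Gamma'$.

Configurations are tuples $\alpha=(\alpha_1,\dots,\alpha_n)$ with $1\le\alpha_k\le d_k$. Given independent centered Gaussians $X^{(k)}_{\alpha_1,\dots,\alpha_k,i}$ of variance $t_k-t_{k-1}$, define
\[
X_{\alpha,i}=\sum_{k=1}^nX^{(k)}_{\alpha_1,\dots,\alpha_k,i},\qquad
Z_N=\sum_\alpha\exp\mathcal H_N(X_{\alpha,1},\dots,X_{\alpha,N}).
\]
This is the GREM approximation of \cite{SS} with Gaussian fields. In the notation used there, $\Gamma(1)=\Theta\log2$ and $\Gamma(t_k)-\Gamma(t_{k-1})=\gamma_k\Theta\log 2$.

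Let $\W$ be Wiener measure on $C([0,1])$, with coordinate process $(x_t)$ and filtration $(\mathcal F_t)$. Write $H_t(\nu\mid\nu')$ for the relative entropy of the restrictions to $\mathcal F_t$, and let
\[
\mathcal K=\{\nu:\ H_t(\nu\mid\W)\le\Gamma(t)\ \text{ for all }t\in[0,1]\},
\]
\begin{equation}\label{gibbs}
\F=\sup_{\nu\in\mathcal K}\Big\{\Phi\big(E_\nu\varphi(x_1)\big)+E_\nu f(x_1)-H_1(\nu\mid\W)\Big\}+\Gamma(1).
\end{equation}

\begin{teor}[Boltzmann-Gibbs principle]\label{thm:gibbs}
There is a constant $C$ such that, with probability tending to one,
\[
-CN^{1/3}\le\log Z_N-N\F\le C\,(N\delta_N^2+N^{1/3}).
\]
If $\delta_N\to0$, then $N^{-1}\log Z_N\to\F$ almost surely.
\end{teor}

Let $\mathcal M$ be the set of nondecreasing right-continuous functions $m:[0,1)\to(0,1]$. For $\lambda\in\R^d$ and $m\in\mathcal M$, let $u=u^{\lambda,m}$ solve Parisi's equation
\begin{equation}\label{pde}
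\partial_tu+\tfrac12\big(u_{xx}+m(t)\,u_x^2\big)=0,\qquad u(1,\cdot)=\psi_\lambda:=f+\lambda\cdot\varphi,
\end{equation}
and define
\[
P(\lambda,m)=u^{\lambda,m}(0,0)+\int_0^1\frac{\Gamma'(t)}{m(t)}\,dt .
\]

\begin{teor}[Parisi principle]\label{thm:parisi}
For each $\lambda$, the functional $P(\lambda,\cdot)$ has a unique minimizer $m_\lambda\in\mathcal M$, which is Lipschitz. Moreover,
\begin{equation}\label{supinf}
\F=\max_{q\in D}\ \inf_{\lambda\in\R^d,\,m\in\mathcal M}\big\{\Phi(q)-\lambda\cdot q+P(\lambda,m)\big\}.
\end{equation}
The set $\mathcal Q$ of maximizers is compact, and for $q\in\mathcal Q$ the infimum is attained at $\lambda=\nabla\Phi(q)$. If $\Phi$ is concave, then $\mathcal Q$ is a single point and
\begin{equation}\label{infinf}
\F=\min_{q\in D,\,m\in\mathcal M}\big\{\Phi(q)-q\cdot\nabla\Phi(q)+P(\nabla\Phi(q),m)\big\}.
\end{equation}
\end{teor}

When $m$ is constant between mesh points, the Cole-Hopf transformation turns the expression in \eqref{infinf} into the Parisi function of \cite{SS}, up to the additive constant $\Theta\log2$. To state the main result, set
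\[
\A(\lambda)=\ai\int_0^1\Gamma'(t)^{1/3}\,m_\lambda'(t)^{2/3}\,m_\lambda(t)^{-5/3}\,dt,\qquad
\A_*=\min_{q\in\mathcal Q}\A(\nabla\Phi(q)).
\]
The minimum exists because $\A$ is continuous (Lemma \ref{lem:dual}).

\begin{teor}[Airy correction]\label{thm:airy}\leavevmode
\begin{itemize}
\item[(i)] If $\delta_N=o(N^{-1/3})$, then
\[
\frac{\log Z_N-N\F}{N^{1/3}}\longrightarrow-\A_*\qquad\text{in probability.}
\]
\item[(ii)] Suppose that $\A_*>0$, $t_k=k/n$, $n\to\infty$ and $n=O(N^{1/3})$. Then there is $c>0$ such that $\log Z_N\ge N\F-(\A_*-c)N^{1/3}$ with probability tending to one.
\end{itemize}
\end{teor}

Part (ii) shows that the condition in (i) is sharp. Next, for concave $\Phi$, let $\F_{\rm REM}\ge\F$ be the minimum in \eqref{infinf} over constant $m$. This is the formula of the REM approximation \cite{REMTAP}, and it depends on $\Gamma$ only through $\Gamma(1)$.

\begin{cor}\label{cor}
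Let $\Phi$ be concave. Then $\A_*>0$ if and only if $\F<\F_{\rm REM}$. Furthermore:
\begin{itemize}
\item[(i)] if $\Gamma(t)\ge t\,\Gamma(1)$ for all $t$, then $\F=\F_{\rm REM}$;
\item[(ii)] for \eqref{SK}, with any $\beta,\Theta>0$ and $h\in\R$, the profile $\Gamma(t)=\frac{e^{rt}-1}{e^r-1}\,\Theta\log2$ gives $\A_*>0$ for all large $r$.
\end{itemize}
\end{cor}

\begin{rem}
The formulas of \cite{BK2,SS}, and the nonhierarchical one of \cite{NHP}, give the leading order for a fixed number of levels. They allow general laws for the fields and general bounded functions of all the increments. We work with Gaussian fields and functions of their sum, which is the case arising from the TAP functional. Our results concern the approximating model and make no claim about the SK model itself.
\end{rem}

\begin{rem}
If $\Phi=0$ and $f$ is linear, the model is a GREM with scalar energies. Continuous hierarchies were then treated by Bovier and Kurkova \cite{BoK}, and a growing number of identical levels by Kistler and Schmidt \cite{KS}. For the maximum of scalar time-inhomogeneous branching processes, a correction with exponent $1/3$ was found by Fang and Zeitouni \cite{FZ}. Its Airy constant is due to Nolen, Roquejoffre and Ryzhik \cite{NRR}, Maillard and Zeitouni \cite{MZ}, and Mallein \cite{M}. By Lemma \ref{lem:opt},
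\[
\A(\lambda)=\frac{\ai}{2^{1/3}}\int_0^1\frac{(m_\lambda'\sigma)^{2/3}}{m_\lambda}\,dt,
\]
where $\sigma(t)^2$ is the mean of $u_x^2$ along the diffusion associated with \eqref{pde}. This has the same form as the constant in \cite{M}.
\end{rem}

The scalar theorems do not apply to \eqref{ham}, because the energy is a nonlinear function of a branching process in dimension $N$. The Airy term comes from events of probability $e^{-O(N^{1/3})}$. On such events empirical averages can move by $N^{-1/3}$, which could change the energy at the very order $N^{1/3}$ that we want to compute. For the upper bound we deal with this through an estimate that is uniform over all drifts. For the lower bound we construct a control that confines the likelihood ratio but moves the empirical averages by only $o(N^{-1/3})$.

The monotone Lipschitz multiplier, the block decomposition and the use of a shifted barrier have scalar precedents in \cite{M,MZ}. The diffusion associated with \eqref{pde} is that of \cite{AC,JT}. The lower bound uses the diffusion of Ferrari and Spohn \cite{FS} and the synchronous coupling of \cite{Sz}.

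\section{The Parisi principle: proof of Theorem \ref{thm:parisi}}\label{sec:parisi}

Throughout, $\lambda$ ranges over a bounded set, and constants $C$ depend only on this set and on $f,\varphi,\Phi,\Gamma$.

We first recall the standard estimates for \eqref{pde}; compare \cite{AC,JT}. For a step function $m$, the Cole-Hopf formula exhibits $u_x$ as an average of $\psi_\lambda'$, so $|u_x|\le\|\psi_\lambda'\|_\infty$. Differentiate Duhamel's formula $j$ times in $x$, placing one derivative on the heat kernel. By induction on $j$,
\[
\|\partial_x^ju(t)\|_\infty\le C_j+C_j\int_t^1(s-t)^{-1/2}\|\partial_x^ju(s)\|_\infty\,ds .
\]
Gronwall's lemma then bounds each derivative of order $j\ge1$ uniformly in $m$. The same argument for differences gives
\begin{equation}\label{stab}
\|\partial_x^j(u^{\lambda,m}-u^{\tilde\lambda,\tilde m})\|_\infty\le C_j\big(|\lambda-\tilde\lambda|+\|m-\tilde m\|_{L^1}\big),\qquad j\ge0,
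\end{equation}
which defines $u$ for every $m\in\mathcal M$. By \eqref{pde}, $u$ and its spatial derivatives are Lipschitz in $t$.

Put $b=m\,u_x$, and let $Q=Q^{\lambda,m}$ be the law of the solution of $dx_t=b(t,x_t)\,dt+dW_t$, $x_0=0$. Its log-density on $\mathcal F_t$ with respect to $\W$ is $L_t=\int_0^tb\,dx-\frac12\int_0^tb^2\,ds$. Define
\[
\sigma(t)^2=E_Q\,u_x(t,x_t)^2,\qquad v=m^2\sigma^2,\qquad S(t)=H_t(Q\mid\W)=\frac12\int_0^tv,\qquad G=\Gamma-S .
\]
Under $Q$ we have $du_x(t,x_t)=u_{xx}\,dW_t$. Hence $\sigma^2$ is $C^1$ with derivative $E_Qu_{xx}^2\in[0,C]$, and $v$ is nondecreasing.

Let $w=1/m$, and let $\rho$ be the finite measure on $(0,1]$ with $w(t)=1+\rho((t,1])$. For a continuous semimartingale $U$ starting from $0$,
\begin{equation}\label{ibp}
\int_0^1w\,dU=U_1+\int U\,d\rho .
\end{equation}
It\^o's formula and \eqref{pde} give $du(t,x_t)=w\,dL_t$. We obtain the pathwise identity
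\begin{equation}\label{path}
\psi_\lambda(x_1)=u(0,0)+\int_0^1w\,dL .
\end{equation}

\begin{lem}\label{lem:opt}
The functional $P(\lambda,\cdot)$ has a minimizer. Every minimizer $m$ is $C$-Lipschitz and satisfies $m\ge1/C$ and
\begin{equation}\label{kkt}
G\ge0\ \text{ on }[0,1],\qquad G=0\ \text{ on }\operatorname{supp}\rho .
\end{equation}
On $\mathcal C=\{t\in(0,1):G(t)=0\}$ one has $G'=0$ and $m=g:=\sqrt{2\Gamma'}/\sigma$. Finally, $m'=g'\one_{\mathcal C}$ almost everywhere.
\end{lem}

\begin{proof}
Let $\tilde u=u^{\lambda,\tilde m}$. The difference $\tilde u-u$ solves a linear equation, and the Feynman-Kac formula gives
\begin{equation}\label{diff}
\tilde u(0,0)-u(0,0)=\frac12\int_0^1(\tilde m-m)\,E\,\tilde u_x(t,\hat X_t)^2\,dt,
\end{equation}
where $\hat X$ is the diffusion with drift $m(u_x+\tilde u_x)/2$. Choose $m_0\in(0,1]$ with $m_0^2\|\psi_\lambda'\|_\infty^2\le2\min\Gamma'$. For $\tilde m=\max(m,m_0)\neq m$,
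\[
P(\lambda,\tilde m)-P(\lambda,m)\le\int_0^1(\tilde m-m)\Big(\frac{\|\psi_\lambda'\|_\infty^2}{2}-\frac{\Gamma'}{m\tilde m}\Big)dt<0 .
\]
We may therefore restrict to $m\ge m_0$. This set is compact in $L^1$ and $P$ is continuous on it, so a minimizer exists.

Let $m$ be a minimizer and $1/\tilde w\in\mathcal M$. Differentiating along $w+s(\tilde w-w)$ at $s=0$ by means of \eqref{diff} gives $\int_0^1(\tilde w-w)G'\,dt\ge0$. The choice $\tilde w=w+\one_{[0,t)}$ gives $G(t)\ge0$. The choice $\tilde w=1$ and \eqref{ibp} give $\int G\,d\rho\le0$. This proves \eqref{kkt}.

A point $t\in\mathcal C$ minimizes $G$, so $G'(t-)\le0\le G'(t+)$. This means
\[
m(t-)^2\sigma(t)^2\ge2\Gamma'(t)\ge m(t+)^2\sigma(t)^2 .
\]
Since $m$ is nondecreasing, both inequalities are equalities. Thus $m$ is continuous at $t$, $G'(t)=0$, $m(t)=g(t)$ and $\sigma(t)^2\ge2\min\Gamma'$. Off $\mathcal C$, the function $m$ is locally constant by \eqref{kkt}.

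Suppose $0<s<t<1$ and $m(s)<m(t)$, and let $s',t'$ be the first and last points of $\mathcal C\cap[s,t]$. Then $m(t)-m(s)=g(t')-g(s')\le C(t-s)$, because $g'$ is bounded on the interval $\{\sigma^2\ge2\min\Gamma'\}$. So $m$ is Lipschitz. Since $m=g$ on $\mathcal C$, their derivatives agree almost everywhere there.
\end{proof}

We extend minimizers to $t=1$ by continuity. For a minimizer, $b$, $v$ and $G'$ are Lipschitz, and
\begin{equation}\label{rho}
\rho(dt)=w(t)\theta(t)\,dt+(w(1)-1)\,\delta_1,\qquad\theta:=m'/m\in[0,C].
\end{equation}
Since $v=2\Gamma'$ on $\mathcal C$,
\begin{equation}\label{Aform}
\A(\lambda)=\ai\int_0^1w\,\Lambda(v,\theta)\,dt,\qquad\Lambda(v,\theta):=(v\theta^2/2)^{1/3}.
\end{equation}

\begin{lem}\label{lem:dual}
The minimizer $m_\lambda$ is unique, and the law $Q^\lambda:=Q^{\lambda,m_\lambda}$ attains the maximum in
\begin{equation}\label{dual}
p(\lambda):=P(\lambda,m_\lambda)=\max_{\nu\in\mathcal K}\big\{E_\nu\psi_\lambda(x_1)-H_1(\nu\mid\W)\big\}+\Gamma(1).
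\end{equation}
The function $p$ is convex and $C^1$, with $\nabla p(\lambda)=E_{Q^\lambda}\varphi(x_1)$. The function $\A$ is continuous.
\end{lem}

\begin{proof}
Let $\nu\in\mathcal K$ and $m\in\mathcal M$. Under $\W$, $\sup_t|L_t|$ has exponential moments, so it is $\nu$-integrable. Also $E_\nu L_t=H_t(\nu\mid\W)-H_t(\nu\mid Q)\le\Gamma(t)$. Taking expectations in \eqref{path} and using \eqref{ibp}, we find
\[
E_\nu\psi_\lambda(x_1)-H_1(\nu\mid\W)+\Gamma(1)\le P(\lambda,m)-H_1(\nu\mid Q).
\]
If $m$ is a minimizer, \eqref{kkt} shows that $Q\in\mathcal K$ and that equality holds for $\nu=Q$. This proves \eqref{dual}.

The inequality also shows that all minimizers have the same $Q$, hence the same $v$. They have the same $\sigma$, since $u_x(t,x_t)=E_Q[\psi_\lambda'(x_1)\mid\mathcal F_t]$. So they agree where $\sigma>0$. They are constant on the initial interval where $\sigma=0$, and therefore agree everywhere unless $\sigma\equiv0$. In that case $G=\Gamma$, so $\rho=0$ and $m\equiv1$. Uniqueness follows.

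Let $\lambda_j\to\lambda$. Uniqueness and the Arzel\`a-Ascoli theorem give $m_{\lambda_j}\to m_\lambda$ uniformly. By \eqref{stab}, the associated diffusions converge when driven by the same Brownian motion. Hence $E_{Q^{\lambda_j}}\varphi(x_1)$ converges, and so do $G$, $\sigma^2$ and $(\sigma^2)'$, pointwise. By \eqref{dual}, $p$ is convex and $E_{Q^\lambda}\varphi(x_1)$ is a subgradient. As this subgradient is continuous, $p$ is $C^1$.

If $G_\lambda(t)>0$, then $m'_{\lambda_j}(t)=0$ for large $j$. For almost every $t\in\mathcal C_\lambda$, we have $m'_{\lambda_j}(t)\in\{0,g'_{\lambda_j}(t)\}$ and $g'_{\lambda_j}(t)\to g_\lambda'(t)=m_\lambda'(t)$. Thus $(m'_{\lambda_j}-m'_\lambda)_+\to0$ boundedly almost everywhere. Since $\int(m'_{\lambda_j}-m'_\lambda)\to0$, the derivatives converge in $L^1$. Hence $\A(\lambda_j)\to\A(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parisi}]
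Set $\Sigma(q)=\inf_\lambda\{p(\lambda)-\lambda\cdot q\}$. This function is concave and upper semicontinuous, and it equals $-\infty$ off $D$ because $\nabla p\in D$. So $\Phi+\Sigma$ attains its maximum on a compact set $\mathcal Q$.

We use the following fact. If $\Psi\in C^1(\R^d)$, $q$ maximizes $\Psi+\Sigma$, and $\lambda=\nabla\Psi(q)$, then
\begin{equation}\label{station}
p(\lambda)=\Sigma(q)+\lambda\cdot q,\qquad q=\nabla p(\lambda).
\end{equation}
Indeed, differentiating along segments issued from $q$ and using the concavity of $\Sigma$ shows that $q$ maximizes $q'\mapsto\Sigma(q')+\lambda\cdot q'$. Then \eqref{station} follows from Legendre duality.

By \eqref{dual}, every $\nu\in\mathcal K$ satisfies $E_\nu f-H_1(\nu\mid\W)+\Gamma(1)\le\Sigma(E_\nu\varphi)$. Thus $\F\le\max(\Phi+\Sigma)$. For $q\in\mathcal Q$ and $\lambda=\nabla\Phi(q)$, \eqref{station} shows that $\nu=Q^\lambda$ gives equality. This proves \eqref{supinf}.

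If $\Phi$ is concave, then for $q,q'\in D$ and $\lambda=\nabla\Phi(q)$,
\begin{equation}\label{chain}
\Phi(q')+\Sigma(q')\le\Phi(q)+\lambda\cdot(q'-q)+\Sigma(q')\le\Phi(q)-\lambda\cdot q+p(\lambda).
\end{equation}
For $q\in\mathcal Q$ the right side equals $\F$, which proves \eqref{infinf}. If also $q'\in\mathcal Q$, equality in \eqref{chain} forces $q'=\nabla p(\lambda)=q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\mathcal Q=\{q_*\}$ and $\lambda_*=\nabla\Phi(q_*)$. Since $m_{\lambda_*}$ is Lipschitz, $\A_*=0$ if and only if $m_{\lambda_*}$ is constant, and in that case $\F=\F_{\rm REM}$.

Conversely, suppose $\F=\F_{\rm REM}$. Let $(q_1,m_1)$ attain $\F_{\rm REM}$ and put $\lambda_1=\nabla\Phi(q_1)$. By \eqref{infinf}, $m_1=m_{\lambda_1}$, and \eqref{chain} holds with equality for $q=q_1$, $q'=q_*$. The tangent plane of $\Phi$ at $q_1$ then touches $\Phi$ at $q_*$. So $\lambda_*=\lambda_1$, and $m_{\lambda_*}$ is constant.

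For (i), note that \eqref{gibbs} is nondecreasing in $\Gamma$ when $\Gamma(1)$ is fixed. It therefore suffices to treat linear $\Gamma$. Then $g$ is nonincreasing, and Lemma \ref{lem:opt} gives $m'=0$.

For (ii), choose $(q_1,m_1)$ independently of $r$. The function $\psi_{\lambda_1}$ is unbounded, hence not constant. So the entropy $S$ of $Q^{\lambda_1,m_1}$ is positive at some $t<1$. For large $r$ we have $\Gamma(t)<S(t)$, and \eqref{kkt} gives $m_1\ne m_{\lambda_1}$. By the previous argument, $\F<\F_{\rm REM}$.
\end{proof}

\section{The upper bounds in Theorems \ref{thm:gibbs} and \ref{thm:airy}}\label{sec:upper}

Write $\ell=N^{1/3}$. Realize the fields by running an independent $N$-dimensional Brownian motion for time $t_k-t_{k-1}$ along each edge of level $k$. Each $\alpha$ then carries a path of law $\W_N=\W^{\otimes N}$ ending at $X_\alpha$. Two configurations whose longest common prefix has length $k$ share their path up to $t_k$ and have independent increments afterwards.

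From now on $m=m_\lambda$ and $Q_N=(Q^\lambda)^{\otimes N}$. For a path $\bx$ in $\R^N$, $L_t$ now denotes the log-density of $Q_N$ with respect to $\W_N$, and $Y_t=N\Gamma(t)-L_t$. We use the norm $\|\mathbf y\|^2=N^{-1}\sum_iy_i^2$, and put
\[
\bb_t=\big(b(t,x_i(t))\big)_{i\le N},\qquad\be_t=\bb_t/\|\bb_t\|,
\]
with $\be_t=(1,\dots,1)$ if $\bb_t=0$. Summing \eqref{path} over the coordinates gives
\begin{equation}\label{energy}
\sum_{i=1}^N\psi_\lambda(x_i(1))=Np(\lambda)-\int_0^1w\,dY=Np(\lambda)-Y_1-\int Y\,d\rho .
\end{equation}
We first treat the linear model $Z_N(\lambda)=\sum_\alpha\exp\sum_i\psi_\lambda(X_{\alpha,i})$.

\begin{prop}\label{prop:linear}
Let $\e>0$. For large $N$, uniformly over $\lambda$ in a bounded set, with probability at least $1-e^{-\e\ell/2}$,
\begin{equation}\label{up1}
\log Z_N(\lambda)\le Np(\lambda)+CN\delta_N^2+C\e\ell .
\end{equation}
If $\ell\delta_N\to0$, the same holds with \eqref{up1} replaced by
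\begin{equation}\label{up2}
\log Z_N(\lambda)\le Np(\lambda)-\ell\A(\lambda)+C\e\ell .
\end{equation}
\end{prop}

Two estimates are needed. The first controls the error caused by the mesh. Let $\underline t$ be the last mesh point $\le t$, and set $\Xi=\int(Y_{\underline t}-Y_t)\,\rho(dt)$.

\begin{lem}\label{lem:mesh}
For $r\ge0$, $\ \log E_{Q_N}e^{r\Xi}\le C(r+r^2)N\delta_N^2$.
\end{lem}

\begin{proof}
We have $\Xi=-\int_0^1\varrho\,dY$, where $\varrho(s)=\rho((s,t_k))\le C\delta_N$ for $s\in[t_{k-1},t_k)$. Under $Q_N$,
\[
dY=NG'\,ds-\sum_ib(s,x_i)\,dW_i-\frac12\sum_i\big(b(s,x_i)^2-v\big)\,ds .
\]
If $\varrho(s)>0$, then $s$ lies within $\delta_N$ of $\mathcal C$, so $|G'(s)|\le C\delta_N$. The first term therefore contributes $O(N\delta_N^2)$ to $\Xi$. The second contributes a martingale with bracket at most $CN\delta_N^2$. The third contributes a sum of $N$ independent centered variables bounded by $C\delta_N$. The claim follows from the Cauchy-Schwarz inequality and Hoeffding's lemma.
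\end{proof}

The second estimate concerns a truncated Airy potential. For $R\ge1$, let $U_R(y)=\min(y,R)$ if $y\ge0$ and $U_R(y)=\min(R|y|,R)$ if $y<0$. Let $e_R$ be the bottom of the spectrum of $-\partial^2+U_R$ on $L^2(\R)$.

Recall that $\ai$ is the lowest Dirichlet eigenvalue of $-\partial^2+y$ on $(0,\infty)$. Testing with its eigenfunction gives $e_R\le\ai$. Moreover $e_R\to\ai$ as $R\to\infty$. Indeed, normalized near-minimizers of the quadratic forms are bounded in $H^1$ and tight in $L^2$. Their limit points vanish on $(-\infty,0]$, and lower semicontinuity applies.

With $\Lambda=\Lambda(v,\theta)$, define $V_{v,\theta}(y)=\Lambda\,U_R(\theta y/\Lambda)$, or $V_{v,\theta}=0$ if $\Lambda=0$. Then $0\le V_{v,\theta}\le R\Lambda$, the function $V_{v,\theta}$ is $R\theta$-Lipschitz, and
\begin{equation}\label{Vlin}
V_{v,\theta}(y)\le\theta y\qquad\text{for }y\ge0 .
\end{equation}

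\begin{lem}\label{lem:FK}
Let $B$ be a standard Brownian motion, $T\ge1$, $v\in[0,C]$, and let $\theta:[0,T]\to[0,C]$ be measurable. For every measurable function $y:[0,T]\to\R$,
\[
E\exp\Big(-\int_0^TV_{v,\theta(s)}\big(y(s)+\sqrt v\,B_s\big)ds\Big)\le C_1T\exp\Big(-e_R\int_0^T\Lambda(v,\theta(s))\,ds\Big),
\]
where $C_1$ does not depend on $R$, $T$ or $y$.
\end{lem}

\begin{proof}
Let $\phi_s$ be the density of $B_s$ under the Feynman-Kac weight accumulated up to time $s$. It is dominated by the Gaussian density, so $\|\phi_1\|_2\le1$. By scaling and translation, the spectrum of $-\frac12\partial_x^2+V_{v,\theta(s)}(y(s)+\sqrt v\,x)$ has bottom $e_R\Lambda(v,\theta(s))$, whatever the value of $y(s)$. The energy estimate for the forward equation therefore gives
\[
\|\phi_T\|_2\le\exp\Big(-e_R\int_1^T\Lambda\,ds\Big).
\]
For $A>0$, we have $\int\phi_T\le\sqrt{2AT}\,\|\phi_T\|_2+e^{-A^2T/2}$. It remains to take $A^2\geq 2\ai\,\Lambda(C,C)$.
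\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
For a set $\mathcal B$ of paths, let $Z_N(\lambda;\mathcal B)$ be the sum restricted to configurations whose path lies in $\mathcal B$. By \eqref{profile}, \eqref{energy} and a change of measure,
\begin{equation}\label{first}
\E Z_N(\lambda;\mathcal B)=e^{Np(\lambda)+o(\ell)}\,E_{Q_N}\Big[\exp\Big(\Xi-\int Y_{\underline t}\,\rho(dt)\Big);\mathcal B\Big].
\end{equation}

We start with \eqref{up1}. Take $\mathcal B=\{Y_{t_k}\ge-\e\ell\text{ for all }k\}$. Markov's inequality for $e^{L_{t_k}}$ gives $\W_N(Y_{t_k}<-\e\ell)\le e^{-N\Gamma(t_k)-\e\ell}$. There are $M_k$ distinct paths up to time $t_k$. Hence all configurations lie in $\mathcal B$, except with probability $ne^{-\e\ell+o(\ell)}$. Now \eqref{up1} follows from \eqref{first}, Lemma \ref{lem:mesh} and Markov's inequality.

For \eqref{up2} we construct a better barrier. Fix $R$ and $T\ge2$, and let $J=\lfloor\ell/T\rfloor$. For $0\le j\le J$, let $r_j$ be a mesh point nearest to $j/J$. The blocks $I_j=[r_j,r_{j+1})$ satisfy $\ell|I_j|\to T$ uniformly. Call block $j$ \emph{regular} if $|\|\bb_{r_j}\|^2-v(r_j)|\le N^{-1/4}$. By Hoeffding's inequality,
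\begin{equation}\label{irreg}
Q_N(\text{some block is not regular})\le2J\,e^{-\sqrt N/C}.
\end{equation}

Define $K_0=0$, and recursively $\hat Y_t=Y_{\underline t}-K_j+\e\ell$ for $t\in I_j$. If block $j$ is not regular, put $K_{j+1}=K_j$. If it is regular, put
\begin{align*}
K_{j+1}-K_j&=c_j-\ell\int_{I_j}V_{v(r_j),\theta(t)}(\hat Y_t/\ell)\,dt,\\
c_j&=e_R\,\ell\int_{I_j}\Lambda(v(r_j),\theta(t))\,dt-\log(4C_1T).
\end{align*}
Finally let $\hat Y_1=Y_1-K_J+\e\ell$. Note that $|K_j|\le C_{R,T}\,\ell$.

\smallskip
\emph{Step 1: for large $N$, $(e^{K_j})$ is a $Q_N$-supermartingale.}
The process $B=N^{-1/2}\int\be\cdot d\bW$ is a Brownian motion, and
\[
dY=N\Gamma'\,ds-\tfrac N2\|\bb\|^2ds-\sqrt N\,\|\bb\|\,dB .
\]
Let $E_j$ denote conditional expectation given the path up to $r_j$, and suppose that block $j$ is regular. The coordinates are conditionally independent, and $b$ is bounded and Lipschitz. So for $s\in I_j$,
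\begin{gather*}
E_j\big|\|\bb_s\|^2-E_j\|\bb_s\|^2\big|\le CN^{-1/2},\\
E_j\big(\|\bb_s\|-\sqrt{v(r_j)}\big)^2\le E_j\big|\|\bb_s\|^2-v(r_j)\big|\le N^{-1/4}+C|I_j|^{1/2}.
\end{gather*}
Put $y(t)=E_j\hat Y_t/\ell$. These two bounds and It\^o's isometry give, for $t\in I_j$,
\[
E_j\Big|\frac{\hat Y_t}\ell-y(t)+\sqrt{\ell v(r_j)}\,(B_t-B_{r_j})\Big|
\le C_T\big(\ell^{-1/2}+\ell^{-1/4}+\sqrt{\ell\delta_N}\big)\longrightarrow0 .
\]
The potentials are nonnegative and uniformly Lipschitz. We may thus replace $\hat Y_t/\ell$ by $y(t)-\sqrt{\ell v(r_j)}(B_t-B_{r_j})$ in $E_je^{K_{j+1}-K_j}$, with a uniform error $o(1)$. Rescaling time by $\ell$ and applying Lemma \ref{lem:FK}, we get $E_je^{K_{j+1}-K_j}\le\frac12+o(1)$.

\smallskip
\emph{Step 2: the barrier.}
If $t_k\in I_j$, or if $t_k=1$ and $j=J$, Step 1 gives $E_{\W_N}e^{L_{t_k}+K_j}=E_{Q_N}e^{K_j}\le1$. Also, $\hat Y_{t_k}$ depends only on the path up to $t_k$. The union bound used above shows that all configurations lie in
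\[
\mathcal B=\{\hat Y_t\ge0\text{ for all }t\in[0,1]\},
\]
except with probability $ne^{-\e\ell+o(\ell)}$.

\smallskip
\emph{Step 3: the first moment.}
Since $\rho([r_{j+1},1])=w(r_{j+1})-1$, summation by parts yields
\[
\int Y_{\underline t}\,\rho(dt)=\int\hat Y\,d\rho+\sum_{j<J}w(r_{j+1})(K_{j+1}-K_j)-K_J-\e\ell\,\rho((0,1]).
\]
On $\mathcal B$, for a regular block, \eqref{Vlin}, \eqref{rho} and the monotonicity of $w$ imply
\[
w(r_{j+1})(K_{j+1}-K_j)\ge w(r_{j+1})\,c_j-\int_{I_j}\hat Y\,d\rho .
\]
By \eqref{Aform}, uniformly in $\lambda$,
\[
\frac1\ell\sum_{j<J}w(r_{j+1})\,c_j\ge\frac{e_R}{\ai}\A(\lambda)-\frac{C\log(4C_1T)}{T}-o(1).
\]
Choose $R$ and $T$ so that the right side is at least $\A(\lambda)-\e$ for large $N$. Then on $\mathcal B$, if all blocks are regular and $\Xi\le\e\ell$, the integrand in \eqref{first} is at most $\exp(K_J-\ell\A(\lambda)+C\e\ell)$. By Step 1, this part of the expectation is at most $\exp(-\ell\A(\lambda)+C\e\ell)$.

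On the rest of $\mathcal B$ the integrand is at most $\exp(\Xi+C_{R,T,\e}\,\ell)$. Since $N\delta_N^2=o(\ell)$, Lemma \ref{lem:mesh} and \eqref{irreg} show that this remaining event has probability at most $e^{-r\ell}$, for every fixed $r$ and large $N$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:mesh}, its contribution is negligible. Step 2 and Markov's inequality now give \eqref{up2}.
\end{proof}

We now restore the nonlinearity. Choose $A>0$ so that $\Phi_y:=\Phi-\frac A2|\cdot-y|^2$ is concave on $D$ for all $y\in D$. Let $q_y$ maximize $\Phi_y+\Sigma$, with maximal value $\F_y$, and let $\lambda_y=\nabla\Phi_y(q_y)$. The $\lambda_y$ form a bounded set, and
\begin{equation}\label{Fy}
\F_y=\Phi(q_y)+\Sigma(q_y)-\tfrac A2|q_y-y|^2\le\F .
\end{equation}
Let $D_N\subset D$ be an $N^{-1/2}$-net with $O(N^{d/2})$ points. If $\hat q\in D$ and $|\hat q-y|\le N^{-1/2}$, then concavity and \eqref{station} give
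\[
N\Phi(\hat q)\le\tfrac A2+N\big(\F_y-p(\lambda_y)+\lambda_y\cdot\hat q\big).
\]
Consequently,
\[
Z_N\le e^{A/2}\sum_{y\in D_N}e^{N(\F_y-p(\lambda_y))}Z_N(\lambda_y).
\]
A union bound over $D_N$ and \eqref{up1} prove the upper bound in Theorem \ref{thm:gibbs}.

If $\ell\delta_N\to0$, then \eqref{up2} gives, with probability tending to one,
\[
\frac{\log Z_N-N\F}{\ell}\le\max_{y\in D_N}\big\{\ell^2(\F_y-\F)-\A(\lambda_y)\big\}+C\e .
\]
Let $y_N$ attain this maximum. Along any subsequence on which the maximum is bounded below, $\F_{y_N}\to\F$. By \eqref{Fy} and upper semicontinuity, $q_{y_N}-y_N\to0$ and every limit point of $q_{y_N}$ lies in $\mathcal Q$. Thus every limit point of $\lambda_{y_N}$ lies in $\nabla\Phi(\mathcal Q)$. Since $\A$ is continuous, the limit superior of the maximum is at most $-\A_*$. This is the upper bound in Theorem \ref{thm:airy}(i).

\section{The lower bounds in Theorems \ref{thm:gibbs} and \ref{thm:airy}}\label{sec:lower}

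Fix $q\in\mathcal Q$ such that $\lambda=\nabla\Phi(q)$ satisfies $\A(\lambda)=\A_*$, and fix $\e>0$. No assumption on $\delta_N$ is made until Section \ref{sec:sharp}. Write $\hat q=N^{-1}\sum_i\varphi(x_i(1))$. By Taylor's formula, \eqref{station} and \eqref{energy},
\begin{equation}\label{taylor}
\mathcal H_N(\bx(1))\ge N\F-\int_0^1w\,dY-CN|\hat q-q|^2,\qquad q=E_{Q^\lambda}\varphi(x_1).
\end{equation}

\subsection{A second moment criterion}
Let $\zeta$ be an auxiliary random variable, independent of the fields and common to all configurations. We consider laws $\tilde Q$ of $(\zeta,\bx)$ obtained by adding to $\W_N$ a bounded drift, adapted to $\zeta$ and the path. The log-density process is denoted by $\tilde L$.

\begin{lem}\label{lem:second}
Suppose that the drift vanishes up to a deterministic time $\tau$. Let $\mathcal G$ be an event with $\tilde Q(\mathcal G)\ge1-4\e$ on which, for some number $E_0$,
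\begin{itemize}
\item[(a)] $\tilde L_{t_k}\le\log M_k-\e\ell/2$ for all $t_k>\tau$;
\item[(b)] $\mathcal H_N(\bx(1))-\tilde L_1+\log M_n\ge E_0$.
\end{itemize}
Then $\PP(\log Z_N\ge E_0-\log4)\ge1-8\e-16\,n\,e^{-\e\ell/2}$.
\end{lem}

\begin{proof}
Let $\mathcal N=M_n^{-1}\sum_\alpha e^{\tilde L_1(\alpha)}\one_{\mathcal G}(\alpha)$, so that $Z_N\ge e^{E_0}\mathcal N$ by (b). Let $k_0$ be the last level with $t_{k_0}\le\tau$, and let $\mathcal S$ be generated by $\zeta$ and all paths up to $t_{k_0}$. Since $\tilde L_{t_{k_0}}=0$, the variable $\E[\mathcal N\mid\mathcal S]$ is at most $1$. Its mean is $\tilde Q(\mathcal G)$, so it is at least $1/2$ with probability at least $1-8\e$.

Two terms of $\mathcal N$ whose common prefix has length at most $k_0$ are independent given $\mathcal S$. The proportion of pairs with a common prefix of length exactly $k>k_0$ is at most $1/M_k$. For such a pair, drop the second indicator and integrate out the second path after $t_k$. The expected product of the two terms is then at most $E_{\tilde Q}[e^{\tilde L_{t_k}};\mathcal G]\le M_ke^{-\e\ell/2}$. Hence $\E\operatorname{Var}(\mathcal N\mid\mathcal S)\le ne^{-\e\ell/2}$, and Chebyshev's inequality concludes the proof.
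\end{proof}

If $v\equiv0$, then $Q_N=\W_N$, $\rho=0$ and $\A_*=0$. In this case the lower bound follows from \eqref{taylor} and Lemma \ref{lem:second} with zero drift and $\tau=1$, because $N|\hat q-q|^2$ is tight. We assume from now on that $t_*:=\inf\{t:v(t)>0\}<1$. By Lemma \ref{lem:opt}, $\rho((0,t_*])=0$.

\subsection{The controlled law}
Let $\pi$ be the probability measure on $(0,\infty)$ with density proportional to $\mathrm{Ai}(z-\ai)^2$, and let $\mu(z)=\mathrm{Ai}'(z-\ai)/\mathrm{Ai}(z-\ai)$. The Ferrari-Spohn diffusion \cite{FS} has generator $\frac12\partial^2+\mu\,\partial$. It stays in $(0,\infty)$ for all times and is reversible for $\pi$. It has a spectral gap, because its generator is unitarily equivalent to the Dirichlet operator $-\frac12(-\partial^2+z-\ai)$. The Airy equation and the virial identity give
\begin{equation}\label{moments}
\pi(\mu)=0,\qquad\pi(\mu^2)=\ai/3,\qquad\pi(z)=2\ai/3 .
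\end{equation}

We have $\inf_{\omega>0}\{v/(2\omega^2)+2\theta\omega\}=3\Lambda(v,\theta)$. Truncate the pointwise optimizer and approximate it boundedly almost everywhere. By \eqref{Aform}, this produces a positive $\omega\in C^1([0,1])$ with
\begin{equation}\label{omega}
\frac\ai3\int_0^1w\Big(\frac v{2\omega^2}+2\theta\omega\Big)dt\le\A_*+\e .
\end{equation}
We can also require that $\omega=\e^2$ in a neighborhood of $[0,t_*]$ and at $t=1$. In particular $\omega'/v$ is bounded on $(t_*,1]$. Below, the constants $C$ do not depend on $\e$ or $\omega$, while the terms $o(1)$ may.

Define $\tau=\tau_N$ by $NS(\tau)=2\e\ell$, so that $\tau\downarrow t_*$. Let $\zeta$ have law $\pi$, and let $[\,\cdot\,]$ denote truncation to $[-\ell/4,\ell/4]$. We give $\bx$ the drift
\[
\tilde\bb_t=\chi_t\sqrt{v(t)}\,\be_t,\qquad
\chi_t=\one_{\{t\ge\tau\}}\sqrt{1-2[\kappa_t]/\ell},\qquad
\kappa_t=\frac{\mu(z_t)}{\omega(t)}+\frac{\omega'(t)\,z_t}{\ell\,v(t)} .
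\]
Here $z_\tau=\zeta$, and on $[\tau,1]$
\begin{equation}\label{zsde}
dz=-\frac{\sqrt{\ell v}}\omega\,dB+\frac{\ell v}{\omega^2}\,\mu(z)\,dt,\qquad
dB=N^{-1/2}\,\be\cdot d\bx-\sqrt{Nv}\,\chi\,dt .
\end{equation}
Under $\W_N$, \eqref{zsde} is a scalar equation driven by the Brownian motion $N^{-1/2}\int\be\cdot d\bx$, with coefficients locally Lipschitz in $z$. It differs from a time change of the Ferrari-Spohn equation by a bounded drift. By Girsanov's theorem, its strong solution stays in $(0,\infty)$ up to time $1$. So $\tilde\bb$ is a bounded adapted drift, and it defines $\tilde Q$.

Under $\tilde Q$, both $\bW=\bx-\int\tilde\bb\,dt$ and $B=N^{-1/2}\int\be\cdot d\bW$ are Brownian motions. Hence $z$ is a stationary Ferrari-Spohn diffusion run with the deterministic clock $\ell\int_\tau^tv/\omega^2$. In the rest of this section, $o_P$ and $O_P$ refer to $\tilde Q$.

For $F\in L^1(\pi)$ and uniformly bounded deterministic functions $g_N$,
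\begin{equation}\label{avg}
\int_\tau^1g_N(t)\big(F(z_t)-\pi(F)\big)\,dt\longrightarrow0\quad\text{in }L^1(\tilde Q).
\end{equation}
For bounded $F$, the spectral gap makes the covariance of $F(z_s)$ and $F(z_t)$ tend to zero for $t_*<s<t$, so the variance in \eqref{avg} tends to zero. The general case follows by truncation.

Put $\xi_t=\ell(\chi_t-1)$. By stationarity, the variables $\kappa_t^2$ are uniformly integrable in $t\ge\tau$ and $N$. For such $t$, we have $|\xi_t|\le2|\kappa_t|$, and $\xi_t+\mu(z_t)/\omega(t)\to0$ in $L^2(\tilde Q)$ uniformly. Now \eqref{moments} and \eqref{avg} give, in probability,
\begin{equation}\label{xi}
\sup_{t\ge\tau}\Big|\int_\tau^t\xi\,ds\Big|\to0,\qquad
\int_\tau^1wv\,\xi^2dt\to\frac\ai3\int_0^1\frac{wv}{\omega^2}\,dt .
\end{equation}
The first limit is uniform in $t$ because $\int_\tau^1\xi^2=O_P(1)$ provides equicontinuity. We also note that $\int_0^\tau v\xi^2dt=2\ell^2S(\tau)=4\e$.

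The next lemma shows that the control confines the likelihood ratio.

\begin{lem}\label{lem:confine}
Uniformly in $t\in[\tau,1]$,
\begin{equation}\label{confine}
\frac{NS(t)-\tilde L_t}{\ell}=2\e-\e^2\zeta+\omega(t)z_t+o_P(1).
\end{equation}
\end{lem}

\begin{proof}
We have $d\tilde L=\sqrt{Nv}\,\chi\,dB+\frac N2v\chi^2dt$. The left side of \eqref{confine} therefore equals
\[
2\e-\int_\tau^t\sqrt{\ell v}\,\chi\,dB+\ell\int_\tau^tv\,[\kappa]\,ds .
\]
By \eqref{zsde}, $d(\omega z)=-\sqrt{\ell v}\,dB+\ell v\kappa\,dt$. So the error term in \eqref{confine} is
\[
-\ell^{-1/2}\int_\tau^t\sqrt v\,\xi\,dB+\ell\int_\tau^tv\,([\kappa]-\kappa)\,ds .
\]
The first term vanishes uniformly by Doob's inequality. The second vanishes by uniform integrability, since $\ell\,|[\kappa]-\kappa|\le4\kappa^2\one_{\{|\kappa|>\ell/4\}}$.
\end{proof}

The control changes the drift by an amount of order $1/\ell$. Because this change oscillates, its effect on empirical averages is of smaller order.

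\begin{lem}\label{lem:couple}
We have $|\hat q-q|=o_P(\ell^{-1})$ and $\int_0^1(\|\bb_t\|-\sqrt{v(t)})^2dt=o_P(\ell^{-2})$.
\end{lem}

\begin{proof}
Let $d\bar x_i=b(t,\bar x_i)\,dt+dW_i$ with $\bar x_i(0)=0$. These paths are independent with law $Q^\lambda$. Write $\bar\bb_t=(b(t,\bar x_i(t)))_i$. Where $v(t)>0$,
\begin{equation}\label{lln}
E\big(\|\bar\bb_t\|-\sqrt{v(t)}\big)^2\le\frac{\operatorname{Var}\|\bar\bb_t\|^2}{v(t)}\le\frac{E\,b(t,\bar x_1(t))^4}{Nv(t)}\le\frac CN .
\end{equation}
The left side is zero where $v(t)=0$. Also $\|\bb_t-\bar\bb_t\|\le C\|\bx_t-\bar\bx_t\|$, and $N^{-1/2}=o(\ell^{-1})$. It is therefore enough to show that $\sup_t\|\bx_t-\bar\bx_t\|=o_P(\ell^{-1})$.

We have $\bx_t-\bar\bx_t=\int_0^t(\tilde\bb-\bar\bb)\,ds$. The interval $[0,\tau]$ contributes a vector whose expected norm is at most
\[
\int_{t_*}^\tau\sqrt v\,ds\le\sqrt{2(\tau-t_*)S(\tau)}=o(\ell^{-1}).
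\]
After time $\tau$, write $\tilde\bb-\bar\bb=\ell^{-1}\xi\,\bar\bb+\chi(\sqrt v\,\be-\bar\bb)$. Here $\chi\le2$ and
\[
\|\sqrt v\,\be-\bar\bb\|\le\big|\sqrt v-\|\bar\bb\|\big|+2\|\bb-\bar\bb\| .
\]
Gronwall's lemma and \eqref{lln} give
\[
\sup_t\|\bx_t-\bar\bx_t\|\le o_P(\ell^{-1})+\frac C\ell\,\sup_{t\ge\tau}\Big\|\int_\tau^t\xi_s\bar\bb_s\,ds\Big\| .
\]
Fix an integer $J$, and replace $\bar\bb_s$ by $\bar\bb_{\lfloor Js\rfloor/J}$ in the last integral. Since $E\|\bar\bb_s-\bar\bb_{s'}\|^2\le C|s-s'|$, the Cauchy-Schwarz inequality bounds the expected error by $C_\omega J^{-1/2}$. After the replacement, the supremum is at most $CJ\sup_t|\int_\tau^t\xi|$, which tends to zero by \eqref{xi}. Let $N\to\infty$ and then $J\to\infty$.
\end{proof}

\subsection{Conclusion}
Set $\tilde Y=N\Gamma-\tilde L$ and $K=\tilde L-L$, so that $Y=\tilde Y+K$. By \eqref{taylor}, \eqref{ibp}, \eqref{profile} and Lemma \ref{lem:couple},
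\begin{equation}\label{cost}
\mathcal H_N(\bx(1))-\tilde L_1+\log M_n\ge N\F-\int_0^1w\,dK-\int\tilde Y\,d\rho-o_P(\ell).
\end{equation}

For the first integral, note that
\[
dK=(\tilde\bb-\bb)\cdot d\bW+\tfrac N2\|\tilde\bb-\bb\|^2dt,\qquad
\|\tilde\bb-\bb\|=\big|\ell^{-1}\xi\sqrt v+\sqrt v-\|\bb\|\big| .
\]
By Lemma \ref{lem:couple} and \eqref{xi}, the martingale part has bracket $O_P(\ell)$, so it is $o_P(\ell)$. The same estimates give
\begin{equation}\label{kinetic}
\frac1\ell\int_0^1w\,dK=\frac12\int_0^1wv\,\xi^2dt+o_P(1)\le\frac\ai6\int_0^1\frac{wv}{\omega^2}\,dt+C\e+o_P(1).
\end{equation}

For the second integral, \eqref{kkt} shows that $\tilde Y=NS-\tilde L$ on the support of $\rho$. This is at most $2\e\ell$ before time $\tau$. By Lemma \ref{lem:confine}, \eqref{rho} and \eqref{avg},
\begin{equation}\label{potential}
\frac1\ell\int\tilde Y\,d\rho\le\frac{2\ai}3\int_0^1w\theta\omega\,dt+C\e+C\e^2z_1+o_P(1).
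\end{equation}

By \eqref{moments} and Markov's inequality, $\zeta$ and $z_1$ are both at most $1/\e$ with probability at least $1-3.2\,\e$. On this event, \eqref{confine} and $\Gamma\ge S$ give $\tilde Y_t\ge\ell(\e-o_P(1))$ uniformly for $t\ge\tau$. With \eqref{profile}, this yields condition (a) of Lemma \ref{lem:second}, outside an event of probability $o(1)$. Likewise, \eqref{cost}, \eqref{kinetic}, \eqref{potential} and \eqref{omega} yield condition (b) with $E_0=N\F-(\A_*+C\e)\ell$. Therefore
\[
\liminf_{N\to\infty}\PP\big(\log Z_N\ge N\F-(\A_*+C\e)\ell\big)\ge1-8\e .
\]
Since $\e$ is arbitrary, this proves the lower bounds in Theorem \ref{thm:gibbs} and Theorem \ref{thm:airy}(i).

Finally, $N^{-1}\log Z_N$ is a $CN^{-1/2}$-Lipschitz function of the underlying standard Gaussians. Gaussian concentration and the Borel-Cantelli lemma turn its convergence in probability into the almost sure statement of Theorem \ref{thm:gibbs}.

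\subsection{Sharpness: proof of Theorem \ref{thm:airy}(ii)}\label{sec:sharp}
Condition (a) is needed only at mesh points, and on a coarse mesh this freedom gives a gain. Since $\A_*>0$, there is $t^\circ>t_*$ with $\rho((t^\circ,1))>0$. For $\eta>0$, put
\[
\vartheta(t)=\eta\sin^2(\pi nt)\,\one_{\{nt\ge\lceil nt^\circ\rceil\}}.
\]
This is a $C^1$ function which vanishes at all mesh points. As $n=O(\ell)$, we have $|\vartheta'|\le C'\eta\ell$, where $C'$ depends on $\sup_Nn/\ell$. Repeat the construction above with $\kappa_t$ replaced by $\kappa_t-\vartheta'(t)/(\ell v(t))$. The added term is deterministic and bounded, and it has the following effects.

\begin{itemize}
\item The right side of \eqref{confine} acquires the term $-\vartheta(t)$. This leaves condition (a) unchanged. By the Riemann-Lebesgue lemma, it lowers the bound \eqref{potential} by $\frac\eta2\rho((t^\circ,1))+o(1)$.
\item The process $\xi$ acquires the term $\vartheta'/(\ell v)$, up to $o(1)$ in $L^2$. The primitive of this term tends to zero uniformly, by integration by parts, since $v$ is Lipschitz and bounded below on $[t^\circ,1]$. So the first limit in \eqref{xi} and Lemma \ref{lem:couple} remain valid.
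\item The bound \eqref{kinetic} increases by at most $C''\eta^2$, with $C''$ independent of $\e$ and $\omega$. Indeed, the cross term $\int w\,\vartheta'\mu(z_t)/(\ell\omega)\,dt$ tends to zero by \eqref{avg}.
\end{itemize}

Choose $\eta$ so small that $2c:=\frac\eta2\rho((t^\circ,1))-C''\eta^2>0$. Lemma \ref{lem:second} then applies with $E_0=N\F-(\A_*-2c+C\e)\ell$. Letting $\e\to0$ proves the claim. \qed

\end{document}
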